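\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem*{question}{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Rado numbers, powers and the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $c_1x_1^k+\dots+c_sx_s^k=0$ is partition regular and
$s\geq\max\{3,k^2+1\}$. We show that, for some $C=C(k,s)$ and all large
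$r$, every $r$-colouring of the integers up to $\exp(r^C)$ has a
monochromatic solution, indeed one in which each $x_i+1$ is prime.
\end{abstract}

\maketitle

\section{Introduction}

Write $s(1):=3$ and $s(k):=2\lfloor k^2/2\rfloor+1$ for $k\geq 2$, so that
$s(2)=5$ and $s(3)=9$. Our object is the result below.

\begin{theorem}\label{thm.main}
Suppose that $k\geq 1$, $s\geq s(k)$, and $c_1,\dots,c_s$ are non-zero
integers, some non-empty subfamily of which has sum zero. There is a
constant $C=C(k,s)$ such that if $r$ is sufficiently large and the primes
up to $\exp(r^C)$ are coloured with $r$ colours, then there are distinct
primes $p_1,\dots,p_s$ of the same colour with
\[
c_1(p_1-1)^k+\dots+c_s(p_s-1)^k=0.
\]
\end{theorem}

The condition on the coefficients is Rado's, and it is necessary. For
$k\geq2$ the bound appears to be new even if one forgets about the primes.
The \emph{Rado number} $R(r)$ of the equation
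\begin{equation}\label{eqn.main}
c_1x_1^k+\dots+c_sx_s^k=0
\end{equation}
is the least $N$ such that every $r$-colouring of $\{1,\dots,N\}$ has a
monochromatic solution in distinct integers, and the theorem implies that
$R(r)\leq\exp(r^C)$. The example to keep in mind is the Pythagorean equation
\begin{equation}\label{eqn.pythagoras}
x_1^2+x_2^2+x_3^2+x_4^2=x_5^2.
\end{equation}

The finiteness of $R(r)$ for (\ref{eqn.pythagoras}) is due to Chow,
Lindqvist and Prendiville \cite{CLP}. They treated all degrees, and for
$k\geq 3$ they need fewer variables than we do. Prendiville \cite{Pre} counted
the monochromatic solutions, and Chapman and Chow \cite{CC} obtained the
qualitative theorem for primes; see also \cite{CPV}. These proofs use
induction on the number of colours or the arithmetic regularity lemma and,
to our knowledge, nothing better than a tower-type bound has been extracted
from them.

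More is known for special equations. When $c_1+\dots+c_s=0$, Browning and
Prendiville \cite{BP} showed for $k=2$ that
\[
R(r)\leq\exp(\exp(\exp(O(r)))),
\]
and Chow \cite{Cho} proved a density theorem, with one more logarithm, for
powers of primes. Chapman and Prendiville \cite{CP} gave doubly exponential
bounds for certain quadrics which can be solved using arithmetic
progressions. That route, which can now draw on the bounds announced in
\cite{OAI}, needs a plane of solutions, and (\ref{eqn.pythagoras}) has none.
For linear equations in the integers, bounds of the shape $\exp(r^{O(1)})$
are due to Cwalina and Schoen \cite{CS}. For linear equations in the shifted
primes the qualitative result is due to Li and Pan \cite{LP} and L\^e
\cite{Le}, and Wang \cite{Wan} obtained a triply exponential bound for
$p_1-p_2=p_3-1$.

In the other direction, one exponential is usually needed. If
$c_1+\dots+c_s\neq0$ and $\epsilon$ is small, then no interval
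$[X,(1+\epsilon)X]$ with $X>0$ contains a solution of (\ref{eqn.main}). Using
one colour for each of $r$ consecutive such intervals we get the following.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm.main}, if $c_1+\dots+c_s\neq0$ then
there is a $c>0$ such that $\exp(cr)\leq R(r)\leq\exp(r^C)$ for all large $r$.
\end{corollary}

Thus these Rado numbers, and their analogues for shifted primes, are singly
exponential. We make no claim of sharpness when the coefficients sum to
zero. Our value of $C$ is large, which leaves a natural problem.

\begin{question}
Is $R(r)=\exp(r^{1+o(1)})$ for equation (\ref{eqn.pythagoras})?
\end{question}

\section{An outline of the argument}

We regard (\ref{eqn.main}) as a linear equation in $k$th powers. We look for
a Bohr set $V$ such that no colour is noticeably denser on a translate of a
smaller Bohr set than it is on the best translate of $V$. A colour which is
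popular near the origin of $V$ is then uniform on its best translate. The
variables whose coefficients sum to zero are taken from that translate, and
the others from near the origin. For linear equations, strategies of this
kind appear in \cite{CS,CP,San}.

The difficulty is that powers and primes are biased in residue classes. Our
Bohr sets have density $\exp(-r^{O(1)})$, and removing every bias of that
size in advance would cost a second exponential. Instead we use the idea
with which Ruzsa and Sanders \cite{RS} treated exceptional zeros: identify
the one modulus which does harm, pass to its multiples, and run the
increment argument there, with estimates that are uniform in the modulus.

We use this idea twice. In \S\ref{sec.primes} it is applied, as in
\cite{RS}, to the exceptional character. In \S\ref{sec.bohr} it is applied
to Bohr sets, each of which has an exceptional modulus of its own. On the
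multiples of that modulus the estimates of \S\ref{sec.arcs} hold inside the
Bohr set with no loss in terms of its density. In \S\ref{sec.restriction} we
deduce restriction estimates which are independent of the rank. The
iteration is carried out in \S\ref{sec.iteration}, and we count solutions in
\S\ref{sec.proof}.

\section{Notation}

Implied constants may depend on the equation, $r$ is large, and $o(1)$ refers
to the limit $r\to\infty$. Put $t:=(s(k)-1)/2$, so that $t\geq k$ and
$s\geq 2t+1$. With $e(\theta):=\exp(2\pi i\theta)$ we have the mean value
estimate
\begin{equation}\label{eqn.meanvalue}
\int_0^1\Big|\sum_{x\leq N}e(\theta x^k)\Big|^{2t}d\theta\ll N^{2t-k}\log N.
\end{equation}
For $k=1$ this is Parseval's theorem, for $k=4$ see \cite{Vau86}, and for
the other degrees see the discussion in \cite[\S1]{Cho}.

The following parameters are fixed throughout:
\[
\eta:=r^{-25ks},\quad D:=\eta^{-2},\quad w:=D^{120k},\quad
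W:=\prod_{p\leq w}p^{2D},\quad \ell:=2k+\tfrac14,
\]
\[
Q:=\exp(D^9),\quad Q_1:=\exp(D^{11}),\quad N:=\lceil\exp(w^{C_0})\rceil.
\]
Here $C_0$ is large in terms of $k$. We shall find a solution among the
primes up to $N$.

For finitely supported $h:\Z\to\mathbb{C}$ we write
$\wh h(\theta):=\sum_nh(n)e(\theta n)$ and $h(S):=\sum_{n\in S}h(n)$. The
uniform probability measure on a finite set $V$ is $\mu_V$; if $V$ is
symmetric then $\wh{\mu_V}$ is real. Finally, $\cR(Y)$ is the set of reduced
fractions $a/q\in[0,1)$ with $q\leq Y$, and $\omega(q)$ is the number of
distinct prime factors of $q$.

\section{The primes and the exceptional zero}\label{sec.primes}

Put $z:=\exp((\log N)^{1/10})$ and
$\Lambda_z(n):=\prod_{p\leq z}\frac p{p-1}1_{p\nmid n}$. For a suitable
absolute $c_0>0$, at most one primitive character $\chi$ of conductor
$q_\chi\leq z$ has a real zero $\beta\geq1-c_0/\log z$. If it exists put
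\[
\Lambda'(n):=\Lambda_z(n)(1-\chi(n)n^{\beta-1}),
\]
and otherwise put $\Lambda':=\Lambda_z$. We only need to compare these
functions with the von Mangoldt function $\Lambda$ against polynomial
phases, but it is convenient to quote estimates for Gowers norms.

\begin{theorem}\label{thm.gowers}
There is a constant $c=c(k)>0$ such that
\[
\|\Lambda-\Lambda'\|_{U^{k+1}[N]}\ll\exp(-(\log N)^c)
\]
and, if $\chi$ exists, $\|\Lambda'-\Lambda_z\|_{U^{k+1}[N]}\ll q_\chi^{-c}$.
\end{theorem}

The first estimate is due to Leng \cite[Theorem 6]{Len} and rests on
\cite{LSS}; see also \cite[Proposition 4.6]{MTW}. The second is due to Tao
and Ter\"av\"ainen \cite[Theorem 2.5]{TT}. The next proposition is our form
of the dichotomy in \cite{RS}. Its point is that in both cases the saving $U$
is far larger than the modulus $q_0$.

\begin{proposition}\label{prop.primes}
There are a positive integer $q_0$, a number $U\leq z$ with
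$q_0\exp(D^3w)=U^{o(1)}$, and a function $0\leq\varpi\leq U^{o(1)}$ with the
following properties.
\begin{enumerate}
\item If $\varpi(x)\neq0$ then $q_0\mid x$ and $x+1$ is a prime in $(z,N]$.
\item For every arithmetic progression $P\subset q_0\Z\cap[1,N)$ and every
real polynomial $F$ of degree at most $k$,
\[
\sum_{x\in P}(\varpi(x)-\Lambda_z(x+1))e(F(x))\ll NU^{-2}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\int_0^1|\wh{1_P}|\ll\log N$, a sum of $h(n)e(F(n))$ over a
progression in $[1,N]$ is $O(N\log N\|h\|_{U^{k+1}[N]})$. Take $C_0$ so large
that $(\log N)^c$ and $\log z$ exceed $w^4$. Proper prime powers and primes
up to $z$ are negligible in what follows. We define $\varpi(x)$ for the
$x$ described in (1), and set it equal to zero elsewhere.

Suppose first that $\chi$ does not exist or that $q_\chi>\exp(w^2)$. Take
$q_0:=1$, $U:=\exp(w^{3/2})$ and $\varpi(x):=\log(x+1)$. Then (2) follows
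from Theorem \ref{thm.gowers}.

Otherwise take $q_0:=q_\chi$, $U:=\exp(w^3)$ and
\[
\varpi(x):=\log(x+1)/(1-(x+1)^{\beta-1}).
\]
If $q_0\mid x$ then $\chi(x+1)=1$, so that
$\Lambda'(x+1)=\Lambda_z(x+1)(1-(x+1)^{\beta-1})$. The function
$(1-(x+1)^{\beta-1})^{-1}$ is monotone, and for $x\geq 1$ it is
$O((1-\beta)^{-1})=O(q_0)$ by \cite[Chapter 14]{Dav}. Now (2) follows from
the first estimate of Theorem \ref{thm.gowers} by partial summation.
\end{proof}

Our weight on the $k$th powers is
\[
\nu(n):=\begin{cases}kx^{k-1}\varpi(x)&\textrm{if }n=x^k\textrm{ with }x\geq1,\\
0&\textrm{otherwise.}\end{cases}
\]
From now on a \emph{modulus} is a positive multiple $\lambda$ of $q_0^k$ with
$\lambda\leq q_0^k\exp(D^3w)$. In particular $\lambda=U^{o(1)}$.

\section{The major and minor arcs}\label{sec.arcs}

Give $\wh\Z=\prod_p\Z_p$ the measure with density $\Lambda_z(x+1)1_{q_0\mid x}$,
and let $\mathbf P$ be its image under $x\mapsto x^k$. This is a product
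measure of mass at most $1$. Suppose that $\lambda$ is a modulus and that the
class $n_0\pmod\lambda$ has positive mass. Write
\[
\fs:=\lambda\mathbf P(n_0+\lambda\wh\Z),
\]
so that $1\leq\fs\leq\lambda$, and let $G(a/q)$ be the mean of
$e(-a(n-n_0)/q\lambda)$ when $\mathbf P$ is conditioned on the class.

We call the class \emph{smooth at $p$} if the $p$-component of the
conditioned measure is uniform on it. We call it \emph{central at $p$} if
$k\mid j$ and $p^j\mid n_0$, where $p^j$ is the exact power of $p$ dividing
$\lambda$; this includes the case $j=0$. A class of positive mass is
\emph{admissible} if it is smooth or central at each prime, and \emph{flat}
if in addition it is smooth at each $p\leq w$.

\begin{lemma}\label{lem.local}
Suppose that $n_0\pmod\lambda$ is admissible.
\begin{enumerate}
\item For some $K=K(k)$ and all reduced $a/q$ we have
\[
|G(a/q)|\leq\gamma(q):=K^{\omega(q)}q^{-1/k}\ll q^{-1/2k}.
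\]
If the class is flat then $G(a/q)=0$ for $1<q\leq w$.
\item Suppose that $n_1\pmod{g\lambda}$ is a subclass of positive mass. It
is smooth at $p$ if the class is, and central at $p$ if the class is and
$p\nmid g$. If the class is central at $p$ and $p^j\|\lambda$, then the
subclass is smooth at $p$ in each of the cases
\[
p>w,\ p\mid g,\ p^{j+1}\nmid n_1\qquad\textrm{and}\qquad
p^{2D}\mid g,\ p^{j+D}\nmid n_1.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p^\tau\|k$. By Hensel's lemma, if $x_0$ is a unit then $x\mapsto x^k$
takes the uniform measure on $x_0+p^{\tau+1}\Z_p$ to the uniform measure on
$x_0^k+p^{2\tau+1}\Z_p$.

By multiplicativity it is enough to prove (1) for $q=p^m$. If the class is
smooth at $p$ then $G(a/q)=0$. If it is central then $x=p^{j/k}x'$, where $x'$
is uniform either on $\Z_p$ or on $\Z_p\setminus(-1+p\Z_p)$. For a unit
$a'$, the integral of $e(a'x'^k/p^m)$ over $\Z_p$ is $O(p^{-m/k})$ by
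\cite[Theorem 4.2]{Vau97}. The integral over $-1+p\Z_p$ is at most $1/p$ in
modulus and vanishes if $m>2\tau+1$, so it too is $O(p^{-m/k})$.

Only the last assertion of (2) needs comment. Let $p^m\|g$. In either case,
every $x$ mapping to the subclass has the same valuation $j/k+u$, and
$m\geq ku+2\tau+1$. On the elements of valuation $j+ku$, the first paragraph
shows that the $p$-component of $\mathbf P$ is uniform on each class modulo
$p^{j+ku+2\tau+1}$.
\end{proof}

In particular, if a flat class is divided into subclasses modulo $g\lambda$
with $g=O(1)$, then all of them are flat and have the same value of $\fs$.

\begin{proposition}\label{prop.arcs}
Suppose that $n_0\pmod\lambda$ is admissible and $1\leq Y\leq U^{1/2}$. Write
$I:=\{v\in\lambda\Z:1\leq n_0+v\leq N^k\}$. Then for all real $\theta$,
\[
\sum_{v\in I}\Big(\nu(n_0+v)-\fs\sum_{a/q\in\cR(Y)}G(a/q)e(av/q\lambda)\Big)
e(\theta v)\ll\fs|I|Y^{-1/2k}.
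\]
\end{proposition}
\begin{proof}
Errors of size $O(N^k/U)$ are acceptable. Put $\alpha:=\lambda\theta$. On
splitting into classes modulo $\lambda$, Proposition \ref{prop.primes} and
partial summation let us replace the sum involving $\nu$ by
\[
S:=\sum_{\substack{1\leq x<N,\ q_0\mid x\\ x^k\equiv n_0\ (\mathrm{mod}\ \lambda)}}
kx^{k-1}\Lambda_z(x+1)e(\alpha(x^k-n_0)/\lambda).
\]
Write $Y_1:=\exp(\sqrt{\log N})$.

Suppose first that $\|\alpha+a/q\|\leq Y_1N^{-k}$ for some $a/q\in\cR(Y_1)$.
By the fundamental lemma of the sieve \cite[Lemma 6.3]{IK}, the sum of
$\Lambda_z(x+1)$ over the $x\leq T$ in a class modulo $q\lambda$ is $T$ times
its integral over that class in $\wh\Z$, with error
$O(N\exp(-(\log N)^{4/5}))$ for $T\leq N$. Partial summation gives
\[
S=\fs G(a/q)\sum_{v\in I}e((\theta+a/q\lambda)v)+O(N^k/U).
\]
If $q>Y$ then the main term is acceptable as an error, by Lemma
\ref{lem.local}. Every other $a'/q'\in\cR(Y)$ has
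$\|\alpha+a'/q'\|\gg Y_1^{-2}$ and makes a negligible contribution.

Now suppose that there is no such fraction. The terms from $\cR(Y)$ then
total $O(\fs Y^2N^k/Y_1)$, so we need only bound $S$. Put
$H:=\exp(10\log^2z)$. The fundamental lemma provides weights
$b_d\ll\log z$, for $d\leq H$, with
\[
\sum_{n\leq N}\Big|\Lambda_z(n)-\sum_{d\mid n}b_d\Big|\ll N/z.
\]
If $S$ is not $O(N^k/U)$, it follows that the sum of
$e(\alpha(x^k-n_0)/\lambda)$ over some progression in $[1,N)$ has modulus at
least $NH^{-2}$, where the common difference $m\leq\lambda H$ is a multiple of
$\lambda$. By Weyl's inequality, in the form \cite[Proposition 4.3]{GT}, the
leading coefficient $\alpha m^k/\lambda$ is within $H^{O(1)}N^{-k}$ of a
rational with denominator $H^{O(1)}$. The same is then true of $\alpha$.
This is a contradiction, since $H^{O(1)}<Y_1$.
\end{proof}

\section{Bohr sets}\label{sec.bohr}

By a \emph{Bohr set} we mean a set, together with its defining data,
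\[
V=\{v\in\lambda\Z:|v|\leq\rho X\textrm{ and }\|\theta v\|\leq\rho
\textrm{ for all }\theta\in\Theta\}.
\]
Here $\lambda$ is a modulus, $N^k\leq X\leq e^DN^k$, $\Theta\subset\R$ has
fewer than $D$ elements, and $\rho$ is the \emph{width}. The dilate $V_\delta$
has width $\delta\rho$ and the same remaining data. The set $aV$ is given the
data $(|a|\lambda,|a|X,\Theta/a,\rho)$.

We recall the standard theory, which is due to Bourgain \cite{Bou99}; the
proofs in \cite[\S4.4]{TV} apply unchanged. For $\rho\leq1$ we have
\begin{equation}\label{eqn.size}
|V|\geq(\rho/2)^DX/\lambda.
\end{equation}
We say that $V$ is \emph{regular} if
$\big||V_{1+\epsilon}|-|V|\big|\leq100D|\epsilon||V|$ whenever
$|\epsilon|\leq1/100D$. Some $V_\delta$ with $1/2\leq\delta\leq1$ is regular.
If $V$ is regular and $v\in V_\epsilon$, then translation by $v$ changes
$\mu_V$ by $O(D\epsilon)$ in total variation, whence
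\begin{equation}\label{eqn.regular}
|\wh{\mu_V}(\theta)||1-e(\theta v)|\ll D\epsilon\quad\textrm{and}\quad
|\wh{\mu_V}(\theta)|\leq\wh{\mu_{V_\epsilon}}(\theta)^2+O(D\epsilon).
\end{equation}

Put $\rho_*:=Q_1^{-6}$. We call $V$ \emph{primitive} if there is no prime
$p\leq Q_1$ such that the dilate of $V$ of width $\rho_*$ lies in
$p\lambda\Z$. This does not depend on $\rho$. The next lemma finds the
exceptional modulus of a Bohr set.

\begin{lemma}\label{lem.primitive}
Any Bohr set becomes primitive when its modulus is multiplied by $g^k$, for
some $g\leq\exp(7D^{12})$ with no prime factor exceeding $Q_1$.
\end{lemma}
\begin{proof}
Write $\phi(x):=\max\{1-|x|,0\}$ and
$F(v):=\phi(v/\rho_*X)\prod_{\theta\in\Theta}\phi(\|\theta v\|/\rho_*)$. Each
factor is positive definite on $\Z$, so $\wh F\geq0$. Hence
\[
m(\lambda):=\frac\lambda X\sum_{v\in\lambda\Z}F(v)
=\frac1X\sum_{a=1}^\lambda\wh F(a/\lambda)
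\]
does not decrease when $\lambda$ is replaced by a multiple. It is at least
$(\rho_*/8)^D$ by (\ref{eqn.size}), and at most $1$ as long as
$\lambda\leq\rho_*X$. If the prime $p$ prevents primitivity, then
\[
m(p^k\lambda)\geq m(p\lambda)=p\,m(\lambda).
\]
Replace $\lambda$ by $p^k\lambda$ and repeat. The product of the primes used
cannot exceed $(8/\rho_*)^D$.
\end{proof}

A Bohr set is \emph{good} if it is regular and primitive and has width
between $Q^{-4}$ and $1/10$. If $V$ is good then so is $aV$.

\begin{lemma}\label{lem.onefraction}
Suppose that $V$ is good and $\theta\in\R$. Then at most one
$a/q\in\cR(Q_1)$ has $|\wh{\mu_V}(\theta+a/q\lambda)|\geq Q_1^{-3}$. In
particular, if $q\leq Q_1$ then each class modulo $q\lambda$ has
$\mu_V$-measure at most $2/q$.
\end{lemma}
\begin{proof}
Suppose that $a/q$ and $a'/q'$ both qualify. For $v$ in the dilate of width
$\rho_*$, (\ref{eqn.regular}) gives
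$\|(a/q-a'/q')v/\lambda\|\ll DQ^4Q_1^{-3}$. This is less than $1/qq'$, so the
denominator of $a/q-a'/q'$ divides $v/\lambda$. By primitivity that
denominator is $1$. For the last assertion take $\theta=0$.
\end{proof}

A \emph{cell} is a translate $\cC=n_0+V$ of a good Bohr set of width at least
$1/Q$ such that $n_0+V_2\subset[1,N^k]$. It is admissible, or flat, if the
class $n_0\pmod\lambda$ is.

\begin{proposition}\label{prop.cell}
Suppose that $n_0+V$ is an admissible cell and $1\leq Y\leq Q$. Then
\[
\fs^{-1}\E_{v\in V}\nu(n_0+v)e(\theta v)
=\sum_{a/q\in\cR(Y)}G(a/q)\wh{\mu_V}(\theta+a/q\lambda)+O(Y^{-1/2k}).
\]
\end{proposition}
\begin{proof}
Choose $\epsilon\in[Q^{-2}/2,Q^{-2}]$ with $V_\epsilon$ regular, and put
$\psi_\pm:=1_{V_{1\pm\epsilon}}\ast\mu_{V_\epsilon}$. These functions are
supported in $V_2$ and satisfy $\psi_-\leq1_V\leq\psi_+$ and
$\sum_v(\psi_+-\psi_-)(v)\ll|V|/Q$. By (\ref{eqn.size}) and the
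Cauchy--Schwarz inequality, $\int_0^1|\wh{\psi_\pm}|$ and $|I|/|V|$ are at
most $Q^{O(D)}$. Proposition \ref{prop.arcs}, with $Q_1$ in place of $Y$, and
Fourier inversion now give
\[
\fs^{-1}\sum_v\nu(n_0+v)\psi_\pm(v)e(\theta v)
=\sum_{a/q\in\cR(Q_1)}G(a/q)\wh{\psi_\pm}(\theta+a/q\lambda)+O(|V|/Q).
\]
By Lemma \ref{lem.onefraction} for $V_\epsilon$, all the terms but one on the
right total $O(|V|/Q_1)$. The same is true with $1_V$ in place of $\psi_\pm$,
and corresponding terms differ by $O(|V|/Q)$. So we may replace $\psi_\pm$ by
$1_V$ on the right. Taking $\theta=0$ and subtracting the two estimates, we
see that we may do so on the left too. Finally, Lemmas \ref{lem.local} and
\ref{lem.onefraction} bound the terms with $q>Y$.
\end{proof}

Taking $Y=Q$ we get, for an admissible cell,
\begin{equation}\label{eqn.mass}
\nu(n_0+V)=\fs|V|(1+O(1/D)).
\end{equation}
Taking $Y=w$ we get, for a flat cell,
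\begin{equation}\label{eqn.flat}
\E_{v\in V}(\nu(n_0+v)/\fs-1)e(\theta v)\ll1/D.
\end{equation}
If an admissible cell has width at least $\exp(-2D^2)$ then also
\begin{equation}\label{eqn.layer}
\nu\big(n_0+(V_{1+D^{-2}}\setminus V_{1-D^{-2}})\big)\ll\fs|V|/D.
\end{equation}
To see this, take a regular $V_\epsilon$ with $D^{-2}/2\leq\epsilon\leq D^{-2}$
and sum (\ref{eqn.mass}) over the cells $n_0+u+V_\epsilon$ with
$u\in V_{1+2D^{-2}}\setminus V_{1-2D^{-2}}$.

\begin{lemma}[Subdivision]\label{lem.subdivide}
Suppose that $\cC=n_0+V$ is an admissible cell of modulus $\lambda$ and width
at least $\exp(-2D^2)$. Suppose that $V'$ is a good Bohr set of width at
least $1/Q$ and modulus $g\lambda$, with $V'_2\subset V_{D^{-2}}$. Assume that
$g$ has no prime factor above $Q_1$ and at most $D^{13}$ distinct prime
factors above $w$, and that either $\cC$ is flat or $W\mid g$. Put
\[
\pi(y):=\frac{\nu(y+V')}{|V'|\nu(\cC)}.
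\]
Then for every $h$ with $|h|\leq\nu$,
\[
\frac{h(\cC)}{\nu(\cC)}=\sum_{\substack{y\in\cC\\y+V'\text{ flat}}}
\pi(y)\frac{h(y+V')}{\nu(y+V')}+O(1/D).
\]
\end{lemma}
\begin{proof}
The functions $1_\cC$ and $1_\cC\ast\mu_{V'}$ agree outside the set in
(\ref{eqn.layer}). The formula therefore holds if we sum over all $y\in\cC$
with $\nu(y+V')>0$, and for such $y$ the class $y\pmod{g\lambda}$ has positive
mass.

By Lemma \ref{lem.local}, those $y+V'$ which are not flat lie in a union of
classes modulo $q\lambda$. There is one class with $q=p$ for each $p>w$
dividing $g$, and one with $q=p^D$ for each $p\leq w$. Expand the indicator of
such a class in additive characters and apply Proposition \ref{prop.cell}
with $Y=\min\{q,Q\}^{1/4}$. By Lemma \ref{lem.onefraction}, the proportion of
$\nu(\cC)$ in the class is
\[
O(Y^2/q+Y^{-1/2k})=O(\min\{q,Q\}^{-1/8k}).
\]
These proportions total $O(D^{13}w^{-1/8k}+\sum_pp^{-D/8k})=O(1/D)$.
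\end{proof}

\section{Some restriction lemmas}\label{sec.restriction}

We start with a version of Bourgain's large values argument \cite{Bou89}.

\begin{lemma}\label{lem.largevalues}
Suppose that $V\subset\lambda\Z$ is finite and symmetric, $\nu'\geq0$ is
finitely supported, and $\fm$ is a measure on $\R$ of mass $M\geq1$. Put
$Y:=M^{2k}$ and assume the following, for all $\theta$.
\begin{enumerate}
\item Each class modulo $q\lambda$ with $q\leq Y^{20k}$ has $\mu_V$-measure
$O(1/q)$, and $\sum_{a/q\in\cR(Y)}\wh{\mu_V}(\theta+a/q\lambda)^2\ll1$.
\item $|\wh{\nu'}(\theta)|\ll M^{-1}+
\sum_{a/q\in\cR(Y)}\gamma(q)\wh{\mu_V}(\theta+a/q\lambda)^2$.
\item $\iint\wh{\mu_V}(\xi-\xi')^2d\fm(\xi)d\fm(\xi')\ll M$.
\end{enumerate}
If $|h|\leq\nu'$ and $|\wh h|\geq\kappa$ almost everywhere with respect to
$\fm$, then $M\ll\kappa^{-\ell}$.
\end{lemma}
\begin{proof}
For a suitable unimodular $\zeta$, the function
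$\psi(n):=\int\zeta(\xi)e(\xi n)d\fm(\xi)$ has
$\sum_nh^{\ast k}(n)\psi(n)\geq\kappa^kM$, where $h^{\ast k}$ is the $k$-fold
convolution. Since $\wh{\nu'}(0)\ll1$, the Cauchy--Schwarz inequality gives
\[
\kappa^{2k}M^2\ll\sum_n\nu'^{\ast k}(n)|\psi(n)|^2
\leq\iint|\wh{\nu'}(\xi-\xi')|^kd\fm(\xi)d\fm(\xi').
\]
By (1), (2) and H\"older's inequality,
\[
|\wh{\nu'}(\theta)|^k\ll M^{-1}+\sum_{q\leq Y}\frac{K^{k\omega(q)}}q
\sum_{a=1}^q\wh{\mu_V}(\theta+a/q\lambda)^2.
\]
Write $\Psi(n):=\int e(\xi n)d\fm(\xi)$ and
$\tau(n):=\sum_{q\leq Y,\,q\lambda\mid n}K^{k\omega(q)}$. We have shown that
\[
\kappa^{2k}M^2\ll M+\E_{v,v'\in V}\tau(v-v')|\Psi(v-v')|^2.
\]
Put $j:=20k$. By (1),
\[
\E_{v,v'\in V}\tau(v-v')^j\ll\sum_{q_1,\dots,q_j\leq Y}
\frac{K^{k(\omega(q_1)+\dots+\omega(q_j))}}{\mathrm{lcm}(q_1,\dots,q_j)}
\ll(\log 3M)^{O(1)}.
\]
Also $|\Psi|\leq M$, and $\E|\Psi(v-v')|^2\ll M$ by (3). H\"older's
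inequality now yields $\kappa^{2k}M^2\ll M^{1+1/j}(\log3M)^{O(1)}$, and the
result follows.
\end{proof}

Suppose that $V$ is a good Bohr set. A \emph{piece} on $V$ is a function
\[
f(v)=\fs^{-1}h(n_0+av)1_V(v).
\]
Here $|h|\leq\nu$, $a$ is a non-zero rational with numerator and denominator
$O(1)$, and $n_0+aV$ is an admissible cell, to which $\fs$ refers. The piece
is \emph{flat} if the cell is. For any $f$ supported on $V$ we write
\[
\wt f(\theta):=\E_{v\in V}f(v)e(\theta v),
\]
and we let $\sigma_f$ be the measure $|V||\wt f(\theta)|^2d\theta$ on $[0,1]$.
For a piece, (\ref{eqn.mass}) shows that $\wt f\ll1$. A finite set
$\Delta\subset\R$ is \emph{orthogonal on $V$} if
$\sum_{\xi'\in\Delta}|\wh{\mu_V}(\xi-\xi')|\leq2$ for all $\xi\in\Delta$.

\begin{corollary}[Local restriction]\label{cor.local}
Suppose that $f$ is a piece on $V$, that $D\leq M\leq\exp(D^5)$, and that
$V_\delta$ is good, where $\delta\leq M^{-10k}$. Suppose that $\Delta$ is
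orthogonal on $V_\delta$ and $|\Delta|\leq M$. Then $|\wt f(\xi)|\geq\kappa$
for only $O(\kappa^{-\ell})$ elements $\xi\in\Delta$, and
\[
\sum_{\xi\in\Delta}|\wt f(\xi)|^2\ll|\Delta|^{1-2/\ell}.
\]
\end{corollary}
\begin{proof}
By rescaling we may take $a=1$. Apply Lemma \ref{lem.largevalues} to the set
$V_\delta$, the function $\nu'(v):=\fs^{-1}\nu(n_0+v)\mu_V(v)$, and counting
measure on the elements in question. Its hypotheses follow from Lemma
\ref{lem.onefraction}, from Proposition \ref{prop.cell} together with
(\ref{eqn.regular}), and from orthogonality, respectively. This proves the
first assertion. It follows that the $n$th largest value of $|\wt f|$ on
$\Delta$ is $O(n^{-1/\ell})$, which gives the second.
\end{proof}

For very small Fourier coefficients we can afford to lose the density of the
Bohr set, though not its modulus.

\begin{corollary}[Global restriction]\label{cor.global}
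Suppose that $f$ is a piece on a Bohr set $V$ of width at least
$\exp(-2D^2)$. Then
\[
|V|\int_0^1|\wt f(\theta)|^{2t+1/2}d\theta\leq\exp(O(D^3)).
\]
\end{corollary}
\begin{proof}
Again take $a=1$. Let $m:=\max V$ and $P:=\lambda\Z\cap[-m,m]$. Then
$n_0+P+P\subset[1,N^k]$, since $\pm 2m\in V_2$. By (\ref{eqn.size}), both
$|P|/|V|$ and $|I|/|P|$ are at most $\exp(O(D^3))$. The function
$\nu'(v):=2\fs^{-1}\nu(n_0+v)\mu_P\ast\mu_P(v)$ dominates $h:=f/|P|$, and
Proposition \ref{prop.arcs} gives
\[
\wh{\nu'}(\theta)=2\sum_{a/q\in\cR(U^{1/2})}G(a/q)
\wh{\mu_P}(\theta+a/q\lambda)^2+O(U^{-1/5k}).
\]
These fractions are $1/U$-separated and $|P|=N^{k-o(1)}$. Thus Lemma
\ref{lem.largevalues} applies to $P$ whenever $\fm$ is $|P|$ times Lebesgue
measure on a subset of $[0,1]$ and has mass between $1$ and $U^{1/5k}$. It
follows that
\[
|P|\,\mathrm{meas}\{\theta\in[0,1]:|\wh h(\theta)|\geq\kappa\}\ll\kappa^{-\ell}
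\quad\textrm{for }U^{-1/20k^2}\leq\kappa\leq1.
\]
Since $\wh h\ll1$ and $2t+1/2>\ell$, the values above $U^{-1/20k^2}$
contribute $O(1)$ to $|P|\int_0^1|\wh h|^{2t+1/2}$. So do the remaining
values, because $\nu\leq N^{k-1}U^{o(1)}$ and (\ref{eqn.meanvalue}) give
$|P|\int_0^1|\wh h|^{2t}\leq U^{o(1)}$.
\end{proof}

Next we cover the large spectrum of a piece by neighbourhoods of an
orthogonal set. A ball-growing argument over several scales keeps the rank
out of the estimate.

\begin{lemma}\label{lem.cover}
Suppose that $f$ is a piece on a Bohr set $V$ of width at least
$\exp(-2D^2)$, that $\sigma$ is a finite measure on $[0,1]$, and that
$\exp(-D^4)\leq\kappa\leq1$. Put $M:=\max\{D,\kappa^{-3k}\}$. Then there are
regular dilates $V'=V_\delta$ and $V''=V'_{\delta'}$ with
\[
\exp(-O(\log^2M))\leq\delta,\delta'\leq M^{-10k},
\]
and a set $\Delta'$ of size $O(\kappa^{-\ell})$ which is orthogonal on $V''$,
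such that
\[
\sigma\{|\wt f|\geq\kappa\}\ll\sum_{\xi\in\Delta'}
\int\wh{\mu_{V'}}(\theta-\xi)^2d\sigma(\theta).
\]
\end{lemma}
\begin{proof}
Starting from $V$, dilate repeatedly by factors in $[M^{-10k}/2,M^{-10k}]$ to
get regular Bohr sets $V^{(0)},V^{(1)},\dots$. Write
$E:=\{|\wt f|\geq\kappa\}$, and let $\Delta\subset E$ be maximal subject to
$|\wh{\mu_{V^{(0)}}}(\xi-\xi')|\leq1/M$ for distinct $\xi,\xi'\in\Delta$.
Subsets of $\Delta$ of size at most $M$ are orthogonal on $V^{(0)}$, and
$\kappa^{-\ell}\leq M^{3/4}$. Hence $|\Delta|\ll\kappa^{-\ell}$ by Corollary
\ref{cor.local}. By maximality we can partition $E$ into Borel sets $E_\xi$,
for $\xi\in\Delta$, with $|\wh{\mu_{V^{(0)}}}(\theta-\xi)|>1/M$ on $E_\xi$.

At stage $i$, join $\xi,\xi'\in\Delta$ if
$|\wh{\mu_{V^{(j)}}}(\xi-\xi')|>1/M$ for some $j\leq i$. Let $n_i(\xi)$ be
the size of the connected component of $\xi$. For each $\xi$, at most
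$\log_2M$ even values of $i$ have $n_{i+2}(\xi)\geq2n_i(\xi)$. By averaging
there is an $i\ll\log M$ such that the sets $E_\xi$ with
$n_{i+2}(\xi)<2n_i(\xi)$ carry at least half of $\sigma(E)$.

Let $\Delta'$ contain one point from each of the stage $i$ components of
these $\xi$. Such a component fills more than half of its stage $i+2$
component, so the points of $\Delta'$ lie in distinct components at stage
$i+2$. Thus $\Delta'$ is orthogonal on $V'':=V^{(i+2)}$.

Finally put $V':=V^{(i+1)}$. Suppose that $\theta\in E_\xi$ and that
$\xi'\in\Delta'$ represents $\xi$. Applying (\ref{eqn.regular}) along a path
of at most $M$ edges, we get $|1-e((\theta-\xi')v)|\ll DM^{2-10k}$ for all
$v\in V'$. Hence $\wh{\mu_{V'}}(\theta-\xi')\geq1/2$, and the lemma follows.
\end{proof}

If $f$ is supported on $V$ then Parseval's theorem gives
\begin{equation}\label{eqn.parseval}
\int\wh{\mu_{V'}}(\theta-\xi)^2d\sigma_f(\theta)
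=\frac1{|V|}\sum_{u\in V+V'}\big|\E_{v\in V'}f(u+v)e(\xi v)\big|^2.
\end{equation}

\begin{proposition}\label{prop.twoscales}
Suppose that $f$ is a flat piece on $V$ and $f'$ is a piece on $bV_\delta$,
where $b=O(1)$ is a non-zero integer, $\delta\leq D^{-3}$, and $V_\delta$ has
width at least $\exp(-2D^2)$. Then
\[
\int|\wt{f'}|^{2t-5/4}d\sigma_f\ll1.
\]
\end{proposition}
\begin{proof}
Let $\kappa_0:=\exp(-D^4)$ and $\kappa_0\leq\kappa\leq1$. Apply Lemma
\ref{lem.cover} to $f'$ and $\sigma_f$, and then use (\ref{eqn.parseval}).
The set $V'$ has width at least $\exp(-O(D^8))$, and its modulus is $|b|$
times that of $V$. Since $f$ is flat, $v\mapsto f(u+v)1_{V'}(v)$ is a piece on
$V'$ for each of the at most $2|V|$ values of $u$. Corollary \ref{cor.local}
therefore gives
\[
\sigma_f\{|\wt{f'}|\geq\kappa\}\ll|\Delta'|^{1-2/\ell}\ll\kappa^{2-\ell}.
\]
As $2t-5/4>\ell-2$, summing dyadically disposes of the set where
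$|\wt{f'}|\geq\kappa_0$. By H\"older's inequality and Corollary
\ref{cor.global}, the rest of the integral is at most
\[
\kappa_0^{1/4}|V|\int_0^1|\wt{f'}|^{2t-3/2}|\wt f|^2
\leq\kappa_0^{1/4}\exp(O(D^3))\ll1.\qedhere
\]
\end{proof}

\section{The iteration}\label{sec.iteration}

Fix an $r$-colouring of the primes up to $N$. It gives a decomposition
$\nu=\nu_1+\dots+\nu_r$, where $\nu_i$ is the restriction of $\nu$ to the
numbers $(p-1)^k$ with $p$ of colour $i$. For an admissible cell write
$\alpha_i(\cC):=\nu_i(\cC)/\nu(\cC)$. For a good Bohr set $V$, let
$\alpha_i^*(V)$ be the maximum of $\alpha_i(n_0+V)$ over the flat cells
$n_0+V$, or $0$ if there are none.

Suppose that $V$ has data $(\lambda,X,\Theta,\rho)$. A good Bohr set $V'$ with
data $(g\lambda,X',\Theta',\rho')$ is a \emph{refinement} of $V$ if
\[
V'_2\subset V_{D^{-2}},\quad X'\leq DX,\quad|\Theta'|\leq|\Theta|+1,\quad
\rho'\geq e^{-D}\rho,
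\]
and one of $g$ and $g/W$ is an integer of size at most $\exp(D^{13}/4)$ with
no prime factor above $Q_1$.

\begin{lemma}[Iteration lemma]\label{lem.iteration}
There is a good Bohr set $V\subset[-N^k,N^k]$, whose modulus is a $k$th
power, with
\[
\lambda\leq q_0^k\exp(D^2w),\quad X\leq e^{D/2}N^k,\quad|\Theta|\leq D/2,
\quad\rho\geq\exp(-D^2),
\]
such that $\alpha_i^*(V')\leq\alpha_i^*(V)+\eta$ for every colour $i$ and
every refinement $V'$ of $V$.
\end{lemma}
\begin{proof}
Begin with a regular Bohr set with data $(q_0^k,N^k,\emptyset,\rho)$, where
$1/20\leq\rho\leq1/10$. It is primitive.

Suppose that the conclusion fails for the current set $V$, because of a
refinement $V'$ of modulus $g\lambda$. Replace the modulus of $V'$ by
$g^k\lambda$, apply Lemma \ref{lem.primitive}, and take a regular dilate by a
factor in $[D^{-2}/4,D^{-2}/2]$. This gives a good Bohr set $V''$ whose
modulus is a $k$th power. By Lemma \ref{lem.subdivide}, every colour $j$ has
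\[
\alpha_j^*(V')\geq\alpha_j^*(V)-O(1/D)\quad\textrm{and}\quad
\alpha_j^*(V'')\geq\alpha_j^*(V')-O(1/D).
\]
Replacing $V$ by $V''$ therefore increases $\sum_j\alpha_j^*$ by at least
$\eta-O(r/D)\geq\eta/2$.

This sum is at most $r$, so the process stops after at most
$2r/\eta\leq D^{3/4}$ steps. Each step multiplies the modulus by at most
$\exp(O(Dw))$ and the width by at least $e^{-2D}$, and the stated bounds
follow.
\end{proof}

\begin{corollary}\label{cor.uniform}
Suppose that $V$ is as in Lemma \ref{lem.iteration}, and put
$\alpha:=\alpha_i^*(V)$. Suppose that $\cC=y+aV_\delta$ is a flat cell, where
$a=O(1)$ is a non-zero integer and $e^{-D/2}\leq\delta\leq D^{-3}$. Then
$\alpha_i(\cC)\leq\alpha+\eta$, and for all $\theta$,
\[
\big|\E_{n\in\cC}(\nu_i(n)/\fs-\alpha)e(\theta n)\big|
\leq\alpha-\alpha_i(\cC)+O(\eta).
\]
\end{corollary}
\begin{proof}
The first assertion holds because $aV_\delta$ is a refinement of $V$. Adjoin
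$\theta$ to its frequencies, apply Lemma \ref{lem.primitive}, and take a
regular dilate by a factor in $[D^{-2}/4,D^{-2}/2]$. The result $V'$ is again
a refinement of $V$, so every flat cell $y'+V'$ has
\[
|\alpha_i(y'+V')-\alpha|\leq2\eta+\alpha-\alpha_i(y'+V').
\]
Moreover $e(\theta n)$ varies by $O(1/D)$ on such a cell. Apply Lemma
\ref{lem.subdivide} to $h(n):=(\nu_i(n)-\alpha\nu(n))e(\theta n)$, and then to
$\nu_i$ and $\nu$. We get
\[
|h(\cC)|/\nu(\cC)\leq2\eta+\alpha-\alpha_i(\cC)+O(1/D).
\]
The result follows from (\ref{eqn.mass}) and (\ref{eqn.flat}).
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

Let $J$ be a non-empty set of indices with $\sum_{i\in J}c_i=0$. It has at
least two elements, and we may assume that $1,2\in J$. Put $c:=|c_1c_2|$. Let
$V$ be given by Lemma \ref{lem.iteration}, and choose regular dilates
$B:=V_{\delta_1}$ and $B':=B_{\delta_2}$ with
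$\delta_1,\delta_2\in[D^{-3}/2,D^{-3}]$.

\medskip
\noindent\textbf{(Choosing the colour)} Let $u_0$ be the largest element of
$B'_4$. Then $B'_2\subset[-u_0/2,u_0/2]$ and $2c^ku_0\in V$, so
$\cC_0:=c^k(u_0+B')$ is a cell. Its modulus $c^k\lambda$ is a $k$th power and
its class is $0$, so it is admissible. Some colour has density at least $1/r$
on $\cC_0$, and we may suppose that it is the first.

Multiply the modulus of $c^kB'$ by $W$, apply Lemma \ref{lem.primitive}, and
take a regular dilate by a factor in $[D^{-2}/4,D^{-2}/2]$. This is a
refinement $V'$ of $V$. Lemma \ref{lem.subdivide}, applied to $\cC_0$, gives
$\alpha_1^*(V')\geq1/r-O(1/D)$. Hence
\[
\alpha:=\alpha_1^*(V)\geq1/2r.
\]

Let $\cC=n_0+V$ be a flat cell with $\alpha_1(\cC)=\alpha$. For $y\in\cC$, the
three cells
\[
y+c_2B,\qquad y+c_1B,\qquad y+c^kB'
\]
are flat and have the same value of $\fs$ as $\cC$. The density of the first
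colour on each is at most $\alpha+\eta$. By Lemma \ref{lem.subdivide} and
(\ref{eqn.mass}), its mean over $y$ is $\alpha+O(1/D)$. We can therefore fix a
$y$ for which all three densities are $\alpha+O(\eta)$.

\medskip
\noindent\textbf{(The count)} Define flat pieces on $B$ by
\[
f_1(v):=\nu_1(y+c_2v)/\fs\quad\textrm{and}\quad f_2(v):=\nu_1(y+c_1v)/\fs.
\]
For $i\geq3$ let $b_i$ be the integer $c_ic^k/c_1c_2$. Put $y_i:=y$ if
$i\in J$ and $y_i:=c^ku_0$ otherwise, and define a piece on $b_iB'$ by
\[
f_i(v):=\nu_1(y_i+c^kv/b_i)/\fs_i,
\]
where $\fs_i$ belongs to the cell $y_i+c^kB'$. Every $f_i$ has mean $\gg1/r$.
If $n_i$ denotes the argument of $\nu_1$ in $f_i(v_i)$, then
\[
c_1n_1+\dots+c_sn_s=c_1c_2(u_1+v_1+\dots+v_s),\quad\textrm{where }
u_1:=u_0\sum_{i\notin J}b_i.
\]
Thus monochromatic solutions are counted by
\[
T:=\frac1{|B||B'|^{s-2}}\sum_{u_1+v_1+\dots+v_s=0}f_1(v_1)\cdots f_s(v_s).
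\]

Write $f_1=\alpha1_B+g$. When $v_i\in b_iB'$ for all $i\geq3$ we have
$u_1+v_3+\dots+v_s\in B_{D^{-2}}$, so every $v_2\in B_{1-D^{-2}}$ then gives a
$v_1\in B$. By (\ref{eqn.layer}), the contribution of $\alpha1_B$ to $T$ is
$\gg r^{-s}$.

\medskip
\noindent\textbf{(The error)} Put $\Pi:=\prod_{i\geq3}|\wt{f_i}|$. By Fourier
inversion and the Cauchy--Schwarz inequality, the contribution of $g$ to $T$
has modulus at most
\begin{equation}\label{eqn.error}
|B|\int_0^1|\wt g||\wt{f_2}|\Pi\,d\theta\leq
\Big(\int\Pi\,d\sigma_g\Big)^{1/2}\Big(\int\Pi\,d\sigma_{f_2}\Big)^{1/2}.
\end{equation}
Each $\wt{f_i}$ is $O(1)$, so the weighted arithmetic--geometric mean
inequality gives
\[
\Pi\ll|\wt{f_3}|^{1/4}\sum_{i=3}^{2t+1}|\wt{f_i}|^{2t-5/4}.
\]
By Proposition \ref{prop.twoscales} the second factor in (\ref{eqn.error}) is
$O(1)$. Also $\sigma_g\leq2\sigma_{f_1}+2\sigma_{1_B}$, and $\sigma_{1_B}$ has
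mass $1$. With $\kappa:=\eta^{1/3k}$, the same proposition therefore gives
\begin{equation}\label{eqn.split}
\int\Pi\,d\sigma_g\ll\kappa^{1/4}+\sigma_g\{|\wt{f_3}|\geq\kappa\}.
\end{equation}

Apply Lemma \ref{lem.cover} to $f_3$ and $\sigma_g$; here $M=D$. We get a
regular Bohr set $V'=b_3B'_\delta$ with $\delta\geq\exp(-O(\log^2D))$ for
which, by (\ref{eqn.parseval}),
\[
\sigma_g\{|\wt{f_3}|\geq\kappa\}\ll\kappa^{-\ell}\sup_\xi\frac1{|B|}
\sum_{u\in B+V'}\big|\E_{v\in V'}g(u+v)e(\xi v)\big|^2.
\]
The inner averages are $O(1)$ by (\ref{eqn.mass}), and only $O(|B|/D)$ values
of $u$ have $u+V'\not\subset B$. For the other values, Corollary
\ref{cor.uniform} bounds the inner average by
\[
\big(\alpha+\eta-\alpha_1(y+c_2u+c_2V')\big)+O(\eta).
\]
The bracket is non-negative for every $u\in B$. Its mean over $u\in B$ is
$O(\eta)$, by Lemma \ref{lem.subdivide} and our choice of $y$. Hence the last
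term of (\ref{eqn.split}) is $O(\kappa^{-\ell}\eta)=O(\eta^{1/4})$. It follows
that (\ref{eqn.error}) is $O(\eta^{1/24k})=o(r^{-s})$, and so $T\gg r^{-s}$.

\medskip
\noindent\textbf{(Distinct variables)} We have $|B|,|B'|\geq N^{k-o(1)}$ and
$f_i\leq N^{k-1+o(1)}$. Thus (\ref{eqn.main}) has at least $N^{s-k-o(1)}$
solutions in which every $x_i+1$ is a prime of the first colour not exceeding
$N$. On the other hand, by H\"older's inequality and (\ref{eqn.meanvalue}),
the number of solutions in $[1,N]$ with two equal variables is
\[
\ll N\int_0^1\Big|\sum_{x\leq N}e(\theta x^k)\Big|^{s-2}d\theta
\ll N^{s-2t}(N^{2t-k}\log N)^{1-1/2t}\ll N^{s-k-1/2}\log N,
\]
since $t\geq k$. So one of our solutions has distinct variables. Finally
$N\leq\exp(r^C)$ for some $C=C(k,s)$, and the theorem is proved.\qed

\end{document}
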